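# How many measurements does it take to invert a binary Ising spin glass?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many independent configurations are needed to recover all the couplings of the $\pm J$ Sherrington–Kirkpatrick model, at any temperature $T$ and in uniform or Gaussian fields. For $N$ spins the threshold is $N\exp[(\kappa+o(1))\sqrt{\ln N}]$, with $\kappa=4\sqrt{2(q_0/T^2+\tau^2)}$. Here $q_0$ is the smallest overlap in the Parisi measure and $\tau$ is the width of the field distribution in units of $T$. The lower bound holds for all sizes. So does the upper bound, except in a uniform or zero field with broken replica symmetry, where we omit a set of sizes of density zero. In zero field $\kappa=0$ at every temperature, and this exponent is attained in polynomial time. In any nonzero field $\kappa>0$.

## 1. Introduction

Inverse Ising inference seeks the interactions of a network from records of its activity, and is widely applied to neural and protein data [1]. Its methods are often tested on the Sherrington–Kirkpatrick (SK) spin glass. One such method is susceptibility propagation [2], whose limits were studied numerically by Marinari and Van Kerrebroeck [3]. Working in zero field, they reconstructed the couplings down to $T\simeq1.7$. With binary couplings and Monte Carlo data, they found that $N=128$ required about ten times more measurements than $N=16$. Such experiments cannot tell which limitations belong to the algorithm and which belong to the data.

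Rigorous results came later. For arbitrary couplings the required number of samples grows exponentially with $\max_i\sum_j|J_{ij}|$ [4, 5], which is of order $\sqrt N$ in the SK model. Gaitonde and Mossel [6] used the randomness of the couplings to obtain a polynomial bound for $T>1$. Chandrasekaran and Klivans [7] removed the restriction on $T$. At fixed temperature they recover binary couplings exactly, in polynomial time, from
$$N\exp\big[O(\sqrt{\ln N})\big]$$
samples, in zero field or in fields $\pm1$. This is the best bound we know of. It leaves open whether the exponential factor is needed and, if so, with which constant.

We settle these two questions, up to the restriction on sizes stated in the abstract. The constant is fixed by the *smallest* overlap of the Parisi solution. In a field, a few spins are almost frozen in all states, and four couplings among them can be reversed with almost no effect on the data. In zero field the glass has many nearly orthogonal states, and no spin can be frozen so strongly in all of them. The factor in [7] is therefore necessary in any nonzero field, while in zero field it can be reduced to $\exp[o(\sqrt{\ln N})]$, even in the glass phase.

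In Section 2 we define the problem, state the theorem and list the known results that we use. In Section 3 we prove the lower bound. In Section 4 we show that the Gibbs measure contains many distant configurations, and in Section 5 we use them to reconstruct the couplings. Section 6 contains our conclusions.

## 2. The inverse Ising spin glass and its sample threshold

Let $\beta=1/T$. The Gibbs measure on $\{\pm1\}^N$ is
$$G(\sigma)=\frac{e^{H(\sigma)}}{Z},\qquad H(\sigma)=\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_i h_i\sigma_i .$$
The couplings $J_{ij}=J_{ji}=\pm N^{-1/2}$ are independent with equally likely signs, and $J_{ii}=0$. The fields $h_i$ are independent Gaussians of mean $h$ and variance $\tau^2\ge0$. Up to a change of gauge, $\tau=0$ also covers fields $\pm h$. We observe $M$ independent samples from $G$ and want to recover every $J_{ij}$.

We write $\langle\cdot\rangle$ for Gibbs averages, $\mathbb E$ for disorder averages, and
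$$u_i(\sigma)=h_i+\beta\sum_jJ_{ij}\sigma_j,\qquad R_{ab}=\frac{\sigma^a\cdot\sigma^b}{N},\qquad \Lambda=\sqrt{\ln N}.$$
"Whp" means with probability tending to one. The positive constants $c,C$ do not depend on $N$. We use the standard facts that $\|J\|\le3$ whp and that the operator norm $\|J\|$ has bounded exponential moments.

For a probability measure $\zeta$ on $[0,1]$, let $\Phi_\zeta(s,y)$ solve
$$\partial_s\Phi=-\tfrac{\beta^2}{2}\big(\partial_y^2\Phi+\zeta([0,s])(\partial_y\Phi)^2\big),\qquad\Phi(1,y)=\ln2\cosh y .$$
The Parisi functional is
$$\mathcal P(\zeta)=\mathbb E\,\Phi_\zeta(0,h_1)-\frac{\beta^2}{4}\Big(1-\int q^2\,d\zeta\Big).$$
It is weakly continuous and has a unique minimizer $\mu$ [8, 9]. We set
$$q_0=\min\operatorname{supp}\mu,\qquad v=\beta^2q_0+\tau^2,\qquad \kappa=4\sqrt{2v}.$$

**Theorem.** *Fix $T>0$, $h\in\mathbb R$ and $\tau\ge0$. There is a set $\mathcal N$ of integers, of natural density one, such that the following holds for every $\varepsilon>0$. Probabilities refer to both the disorder and the samples.*

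*(a) If $M\le Ne^{(\kappa-\varepsilon)\Lambda}$, every estimator, even one that is told the fields, outputs $J$ with probability tending to zero as $N\to\infty$.*

*(b) If $M\ge Ne^{(\kappa+\varepsilon)\Lambda}$, an estimator that knows only $\beta$ outputs $J$ with probability tending to one as $N\to\infty$ in $\mathcal N$.*

*(c) If $M\ge Ne^{(2\kappa+\varepsilon)\Lambda}$, the conclusion of (b) is achieved in time polynomial in $N$.*

*The set $\mathcal N$ contains all positive integers if $\tau>0$ or if $\mu$ is a single atom.*

In zero field, $\mu$ is a single atom for $T\ge1$. In a uniform field it is a single atom up to the de Almeida–Thouless line [10]. There $\kappa=4\beta\sqrt{2q}$, where $q=\mathbb E\tanh^2(h+\beta\sqrt q\,z)$ and $z$ is a standard Gaussian.

The empirical magnetizations and correlations are sufficient statistics. Parts (a) and (b) therefore also give the threshold for methods that see only these quantities.

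We use three groups of known results.

**(F1)** The free energy $N^{-1}\mathbb E\ln Z$ converges to $\min\mathcal P$, for any i.i.d. fields of finite variance [8], with Gaussian or binary couplings [11]. For our fields the limit has derivative $\frac\beta2(1-\int q^2d\mu)$ in $\beta$, and derivative $\tau(1-\int q\,d\mu)$ in $\tau>0$ [12].

**(F2)** If $h=\tau=0$, then $q_0=0$ [13]. Otherwise $q_0>0$, and for Gaussian couplings and $r<q_0$ one has $\mathbb E\,G^{\otimes2}(R_{12}\le r)\le Ce^{-cN}$ ([8, Section 14.10], [14]).

**(F3)** Let $g(\sigma)$ be the centered Gaussian process with covariance $\sum_{p\ge1}4^{-p}x_p^2R_{12}^p$, where the $x_p$ are independent and uniform on $[1,2]$. Add $s_Ng$, with $s_N\to\infty$, to any *deterministic* Hamiltonian. The errors in the Ghirlanda–Guerra identities, computed by averaging over $g$ at fixed $x$, then tend to zero in mean over $x$, uniformly in the Hamiltonian. This is [15, Theorem 3.2]. Its concentration hypothesis holds because $\ln Z$ has standard deviation $O(s_N)=o(s_N^2)$ with respect to $g$.

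Consider any limit of overlap arrays along which these errors vanish, and let $\zeta$ be the limiting law of $R_{12}$. By [15, Chapters 2 and 3]:

- The limiting array is nonnegative and ultrametric.
- Given the overlaps of the first $k$ replicas, $R_{1,k+1}$ has law $(\zeta+\sum_{b=2}^k\delta_{R_{1b}})/k$.
- If $z(\sigma)$ is an independent Gaussian process with covariance $R_{12}$, then $\mathbb E\ln\langle2\cosh(y+\beta z)\rangle\to\Phi_\zeta(0,y)$.

We also need a cavity estimate, whose idea is taken from [7]. By *row $i$* we mean $h_i$ together with the couplings $J_{ij}$.

**Lemma 1.** *Let $E$ be an event that depends on the disorder and on a fixed number of replicas, but not on their spins at site $i$. Suppose that its probability with respect to row $i$ is at most $N^{-\alpha}$, whatever the replicas and the remaining disorder. Then $\mathbb E\langle1_E\rangle\le N^{-\alpha+o(1)}$.*

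*Proof.* Let $G^{(i)}$ be the Gibbs measure with site $i$ removed. It does not depend on row $i$. The marginal of $G$ on the other spins has density $\cosh u_i/\langle\cosh u_i\rangle^{(i)}\le\cosh u_i$ with respect to $G^{(i)}$. For a fixed configuration, every moment of $\cosh u_i$ over row $i$ is bounded uniformly in $N$. Hölder's inequality gives $\mathbb E\langle1_E\rangle\le C_\eta N^{-\alpha(1-\eta)}$ for each $\eta>0$. ∎

## 3. Frozen spins and undetectable couplings

We first transfer (F2) to binary couplings.

**Lemma 2.** *If $(h,\tau)\ne(0,0)$ and $r<q_0$, then $G^{\otimes2}(R_{12}\le r)\le e^{-cN}$ whp.*

*Proof.* Let $Z_r$ be the partition function of two replicas restricted to $R_{12}\le r$. For Gaussian couplings, (F2) and Jensen's inequality give $\mathbb E\ln(Z_r/Z^2)\le C-cN$. The third derivatives of $\ln Z_r$ and $\ln Z$ in each variable $\sqrt NJ_{ij}$ are $O(N^{-3/2})$. Replacing the couplings one at a time by binary ones thus changes the expectations by $O(\sqrt N)$. Both logarithms have variance $O(N)$ by the Efron–Stein inequality, and the claim follows. ∎

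**Lemma 3.** *Let $(h,\tau)\neq(0,0)$ and $t=\theta\Lambda$, with $0<\theta<\sqrt{2v}$. There is $c>0$ such that, whp, at least $N^c$ sites satisfy $G(u_i\le t)\le N^{-c}$.*

*Proof.* Choose $0<r<r'<q_0$ and $\theta_1$ with $\theta<\theta_1<\sqrt{2v_r}$, where $v_r=\beta^2r+\tau^2$. Put $t_1=\theta_1\Lambda$ and $\alpha=\theta_1^2/2v_r<1$.

*A direction shared by almost all configurations.* Set aside a set $S$ of $\lfloor N/\ln N\rfloor$ sites. Let $G'$ be the SK measure on the remaining $N'$ sites, with the same fields and with couplings rescaled to $\pm N'^{-1/2}$. By Lemma 2, whp $G'^{\otimes2}(R_{12}\le r')\le e^{-3c_1N}$ for some $c_1>0$.

Consider the probability measures $\nu\le e^{c_1N}G'$. Their barycenters $m_\nu$ form a compact convex set. Since $\nu^{\otimes2}(R_{12}\le r')\le e^{-c_1N}$, for large $N$ each of them satisfies
$$|m_\nu|^2=N'\int R_{12}\,d\nu^{\otimes2}\ge rN .$$
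Let $m$ be the barycenter of least norm, so that $m\cdot m_\nu\ge|m|^2$ for all these $\nu$. The set $\{m\cdot\sigma<|m|^2\}$ has $G'$-measure below $e^{-c_1N}$. Otherwise $G'$ conditioned on it would be an admissible $\nu$ with $m\cdot m_\nu<|m|^2$.

Let $e=m/|m|$, extended by zero on $S$. This vector does not depend on the rows in $S$, and $|e_j|\le(rN)^{-1/2}$. Whp the Hamiltonians of $G$ and $G'$ differ by $o(N)$ uniformly, because $\|J\|\le3$ and $\sum_{i\in S}|h_i|=o(N)$. Hence, whp,
$$G\big(e\cdot\sigma<\sqrt{rN}\big)\le e^{-c_1N/2}.\tag{1}$$

*Rows aligned with this direction.* For $i\in S$ put
$$\xi_i=h_i+\beta\sqrt{rN}\sum_jJ_{ij}e_j ,$$
and call $i$ *selected* if $\xi_i\ge t_1$. Given $e$, the $\xi_i$ are independent. The bound on $|e_j|$ gives
$$\ln\mathbb E\,e^{\lambda(\xi_i-h)}=v_r\lambda^2/2+O(\lambda^4/N).$$
The Gärtner–Ellis theorem, at speed $\ln N$, shows that a site is selected with probability $N^{-\alpha+o(1)}$. Whp there are therefore $N^{1-\alpha+o(1)}$ selected sites.

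Fix $\sigma$ with $e\cdot\sigma\ge\sqrt{rN}$. With respect to row $i$, the covariance of $\xi_i$ and $u_i(\sigma)$ is at least $v_r$, and the variance of $u_i(\sigma)$ is at most $w=\beta^2+\tau^2$. Both are linear in independent Gaussian or symmetric binary variables. So, for $\lambda_1,\lambda_2\ge0$,
$$\ln\mathbb E\,e^{\lambda_1(\xi_i-h)-\lambda_2(u_i-h)}\le\tfrac12\big(\lambda_1^2v_r-2\lambda_1\lambda_2v_r+\lambda_2^2w\big).$$
Take $\lambda_2=(t_1-t)/w$ and $\lambda_1=\lambda_2+t_1/v_r$. Chernoff's bound gives
$$\mathbb P(\xi_i\ge t_1,\ u_i(\sigma)\le t)\le N^{-\alpha-\gamma+o(1)},\qquad\gamma=(\theta_1-\theta)^2/2w .$$
By Lemma 1,
$$\mathbb E\Big[1_{\{\xi_i\ge t_1\}}\,G\big(u_i\le t,\ e\cdot\sigma\ge\sqrt{rN}\big)\Big]\le N^{-\alpha-\gamma+o(1)}.$$
By Markov's inequality, whp this Gibbs probability exceeds $N^{-\gamma/2}$ for at most $N^{1-\alpha-\gamma/4}$ selected sites. They are a vanishing fraction of all selected sites. Together with (1), this proves the lemma. ∎

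**Proof of (a).** We show that whp $J$ has a diverging number of alternatives that produce almost the same data. If a change of couplings adds $X(\sigma)$ to $H$, with $|X|\le1$, the Kullback–Leibler divergence per sample is
$$\ln\langle e^X\rangle-\langle X\rangle\le\langle e^X-1-X\rangle\le\langle X^2\rangle .\tag{2}$$
In zero field $\kappa=0$, so $M=o(N)$. Reversing any single coupling gives $\langle X^2\rangle=4\beta^2/N=o(1/M)$, and these reversals are the alternatives.

In a nonzero field, choose $0<\theta<\sqrt{2v}$ with $4\theta>\kappa-\varepsilon$, and call the sites of Lemma 3 *frozen*. Take two frozen sites $i,j$ and condition on all other spins. The ratio of the probabilities of $(-,-)$ and $(+,+)$ is $\exp[-2u_i-2u_j+O(N^{-1/2})]$. Since $N^{-c}\ll e^{-4t}$,
$$G(\sigma_i=\sigma_j=-1)\le Ce^{-4t}.\tag{3}$$

Call four distinct sites $i,i',j,j'$ a *plaquette* if $J_{ij}=J_{i'j'}=-J_{ij'}=-J_{i'j}$. Reversing these four couplings adds
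$$X=-2\beta J_{ij}(\sigma_i-\sigma_{i'})(\sigma_j-\sigma_{j'}).$$
This vanishes unless one spin of each pair equals $-1$. If all four sites are frozen, (3) gives
$$\langle X^2\rangle\le Ce^{-4t}/N=o(1/M).$$

There are many such plaquettes. Let $k=\lceil(\ln N)^2\rceil$, and divide any fixed set of $4k$ sites into two groups of $k$ pairs. Taking one pair from each group gives $k^2$ quadruples with disjoint sets of couplings. Each is a plaquette with probability $1/8$, independently of the others. Fewer than $k^2/16$ of them are plaquettes with probability at most $e^{-ck^2}$. There are at most $N^{4k}$ sets, so whp every set of $4k$ sites contains at least $k^2/16$ plaquettes. This applies in particular to a set of frozen sites.

Now fix the fields and let $P_J$ be the law of the data. By (2) and Pinsker's inequality, there are $L_N\to\infty$ and $\eta_N\to0$ such that, whp, at least $L_N$ matrices $J'$ have $P_{J'}$ within total variation distance $\eta_N$ of $P_J$. For such a $J$ and any estimator $\hat J$,
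$$P_J(\hat J=J)\le\eta_N+\frac1{L_N}\sum_{J'}P_{J'}(\hat J=J),$$
where the sum may be extended to all binary matrices. Its average over uniform $J$ equals one. The success probability is thus at most $\eta_N+1/L_N+o(1)$. ∎

## 4. Distant configurations in the Gibbs measure

The upper bound requires that the overlap $q_0$ be realized by configurations of appreciable weight. Define
$$A_n(\varepsilon)=\{(\sigma^1,\dots,\sigma^n):\ |R_{ab}|<q_0+\varepsilon\ \text{ for all }a<b\}.$$

**Proposition 4.** *There is a set $\mathcal N$ as in the Theorem such that, for all fixed $n$ and $\varepsilon>0$, whp along $\mathcal N$,*
$$G^{\otimes n}(A_n(\varepsilon))\ge e^{-(\ln N)^{1/3}}.$$

For Gaussian couplings, the overlap structure of the unperturbed model has recently been determined [16]. We need binary couplings and do not use that result. We follow the cavity scheme of [17, 15], with one change: we apply the perturbation at fixed disorder. It can then be so weak that removing it costs only a factor $e^{o(\Lambda)}$.

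*Proof.* Take $s_N=(\ln N)^{1/8}$, and let $G_s$ be the Gibbs measure of $H+s_Ng$. Until Step 5, brackets refer to $G_s$. Let $F_N$ be the expected logarithm of its partition function. The perturbation changes this by $O(s_N^2)$, so $F_N/N\to\mathcal P(\mu)$.

Let $\zeta_N$ be the law of $|R_{12}|$ under $\mathbb E_gG_s^{\otimes2}$, at fixed couplings, fields and $x$. It is a random measure. By (F3) and compactness of the laws of overlap arrays, for each $y$,
$$\mathbb E_{g,z}\ln\langle2\cosh(y+\beta z)\rangle-\Phi_{\zeta_N}(0,y)\to0\quad\text{in probability}.\tag{4}$$
Both terms lie between $\ln2\cosh y$ and $\ln2\cosh y+\beta^2/2$, so the convergence also holds in mean.

*Step 1: the energy.* Put $U=\sum_{i<j}J_{ij}\sigma_i\sigma_j$. The free energy per spin concentrates, is convex in $\beta$, and has a differentiable limit by (F1). Consequently
$$\frac UN\to\frac\beta2\Big(1-\int q^2d\mu\Big)\tag{5}$$
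in probability under $\mathbb E\langle\cdot\rangle$. It also converges in mean, since $|U|\le N\|J\|/2$. Taylor expansion in a single coupling gives
$$\mathbb E\big[J_{ij}\langle\sigma_i\sigma_j\rangle\big]=\frac\beta N\,\mathbb E\big[1-\langle\sigma_i\sigma_j\rangle^2\big]+O(N^{-3/2}).$$
Summing over pairs and comparing with (5), we obtain
$$\mathbb E\int q^2d\zeta_N=\mathbb E\langle R_{12}^2\rangle\to\int q^2d\mu .\tag{6}$$

The same argument gives $\mathbb E\langle R_{12}^2\rangle\to\int q^2d\mu$ without the perturbation. If $\mu=\delta_{q_0}$, this limit, combined with Lemma 2 when $q_0>0$, forces $|R_{12}|\to q_0$ in probability under $G$. The proposition then holds for all $N$. We continue with a general $\mu$.

*Step 2: adding a spin.* Let $F_{N+1}(y)$ be defined like $F_{N+1}$, but conditionally on $h_{N+1}=y$. The covariances of the perturbations at sizes $N$ and $N+1$ differ by $o(1)$ uniformly. By Gaussian interpolation, exchanging them costs $o(1)$. Summing over the last spin then gives
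$$F_{N+1}(y)-F_N=\mathbb E\ln\big\langle e^{-\beta a_NU}\,2\cosh(y+\beta z')\big\rangle+o(1).$$
Here $a_N=1-\sqrt{N/(N+1)}\sim1/2N$, and $z'=\sum_{j\le N}J_{N+1,j}\sigma_j$.

By (5), we may replace $a_NU$ by its limit at a cost $o(1)$. Indeed, $|a_NU|\le\|J\|$, and the reweighting by the hyperbolic cosine has density at most $e^{\beta|z'|}\langle e^{\beta|z'|}\rangle$, whose moments over the new row are bounded. Replacing the new couplings one at a time by Gaussians turns $z'$ into the process $z$ of (F3), at a cost $O(N^{-1/2})$. With (4), we obtain
$$F_{N+1}(y)-F_N=\mathbb E\,\Phi_{\zeta_N}(0,y)-\frac{\beta^2}4\Big(1-\int q^2d\mu\Big)+o(1).\tag{7}$$
The error is bounded uniformly in $y$. Averaging over $y$ and using (6) gives
$$F_{N+1}-F_N=\mathbb E\,\mathcal P(\zeta_N)+o(1).$$

The numbers $\mathbb E\,\mathcal P(\zeta_N)-\mathcal P(\mu)$ are nonnegative, and their Cesàro means tend to zero because $F_N/N\to\mathcal P(\mu)$. They therefore tend to zero along a set $\mathcal N$ of density one. By continuity of $\mathcal P$, compactness, and uniqueness of the minimizer,
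$$\zeta_N\to\mu\quad\text{in probability along }\mathcal N.\tag{8}$$

*Step 3: no size is exceptional if $\tau>0$.* Take a smooth $\psi$ of compact support, and replace each $h_i$ by $h_i+\lambda\psi(h_i)$. The free energy per spin is convex in $\lambda$. By (F1), its limit is at most the Parisi functional of the new fields evaluated at $\mu$. This bound is differentiable in $\lambda$ and is exact at $\lambda=0$. The derivatives at zero therefore converge, and by exchangeability of the sites
$$\mathbb E\big[\psi(h_1)F_N'(h_1)\big]\to\mathbb E\big[\psi(h_1)\,\partial_y\Phi_\mu(0,h_1)\big].$$
The field has a smooth positive density and $|F_N'|\le1$. Hence $F_N(y)-F_N(0)\to\Phi_\mu(0,y)-\Phi_\mu(0,0)$. By (7) there are constants $c_N$ such that, for every $y$,
$$\mathbb E\,\Phi_{\zeta_N}(0,y)-\Phi_\mu(0,y)=c_N+o(1).\tag{9}$$

To find $c_N$ we look at large $y$. In the Ruelle cascade representation [15], $\Phi_\zeta(0,y)=\mathbb E\ln\langle2\cosh(y+\beta z)\rangle$ and $\mathbb E\ln\langle e^{\beta z}\rangle=\frac{\beta^2}2(1-\int q\,d\zeta)$. Since $\langle e^{-\beta z}\rangle/\langle e^{\beta z}\rangle\le\langle e^{-2\beta z}\rangle$, it follows for every $\zeta$ that
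$$0\le\Phi_\zeta(0,y)-y-\frac{\beta^2}2\Big(1-\int q\,d\zeta\Big)\le e^{2\beta^2-2y}.\tag{10}$$

Convexity in $\tau$, Gaussian integration by parts and (F1) give $\mathbb E\langle R_{12}\rangle\to\int q\,d\mu$. Limiting overlaps are nonnegative by (F3), so also $\mathbb E\int q\,d\zeta_N\to\int q\,d\mu$. Inserting (10) in (9) and taking $y$ large shows that $c_N\to0$. Then (6) and (9) give $\mathbb E\,\mathcal P(\zeta_N)\to\mathcal P(\mu)$, and (8) holds along all integers.

*Step 4: many clusters.* Put $r=q_0+\varepsilon$, which we may assume to be at most one, and $p=\mu([0,r))>0$. Consider a limiting array as in (F3), with $\zeta=\mu$. By ultrametricity, the relation $R_{ab}\ge r$ divides the replicas into classes.

Given the first $k$ replicas, the next one joins a class of size $k'$ with probability $(k'-p)/k$. It therefore starts a new class with probability at least $p/k$. By the conditional Borel–Cantelli lemma there are almost surely infinitely many classes.

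For each $\eta>0$ we can thus choose $n'$ so that, with probability at least $1-\eta$, some $n$ of the first $n'$ replicas lie in $A_n(\varepsilon)$. This is an open condition on the overlaps. By (8) and (F3), its probability under $\mathbb E\,G_s^{\otimes n'}$ is at least $1-\eta-o(1)$ along $\mathcal N$.

Given $G_s$, that probability is at most $\binom{n'}nY$, where $Y=G_s^{\otimes n}(A_n(\varepsilon))$. Since $\eta$ is arbitrary, $Y\ge1/\ln N$ whp.

*Step 5: removing the perturbation.* With brackets now referring to $G$, the Cauchy–Schwarz and Jensen inequalities give
$$Y\le G^{\otimes n}(A_n(\varepsilon))^{1/2}\,\langle e^{2s_Ng}\rangle^{n/2}\,e^{-ns_N\langle g\rangle}.$$
The variance of $g(\sigma)$ is at most $4/3$. So whp $\langle e^{2s_Ng}\rangle\le e^{3s_N^2}$ and $\langle g\rangle\ge-s_N$. Therefore $G^{\otimes n}(A_n(\varepsilon))\ge Y^2e^{-5ns_N^2}$, which exceeds $e^{-(\ln N)^{1/3}}$ for large $N$. ∎

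## 5. Reconstruction from sampled data

In this section $N\in\mathcal N$, and $\delta>0$ is fixed and arbitrarily small. We first show that no pair of spins is much more frozen than those of Section 3.

**Lemma 5.** *Whp, for all $i\ne j$,*
$$\big\langle e^{-2|u_i|-2|u_j|}\big\rangle\ge e^{-(\kappa+4\delta)\Lambda-o(\Lambda)}.$$

*Proof.* Put $t=(\sqrt{2v}+\delta)\Lambda$. Choose $n$ large and $\varepsilon$ small, so that $v'=v+\beta^2(2\varepsilon+1/n)$ satisfies $2v'<(\sqrt{2v}+\delta)^2$.

Fix a site $i$, signs $\eta_1,\dots,\eta_n$, and $n$ configurations whose overlaps, computed without site $i$, are at most $q_0+2\varepsilon$ in absolute value. With respect to row $i$, the average $n^{-1}\sum_a\eta_au_i(\sigma^a)$ has bounded mean and is sub-Gaussian with variance parameter at most $v'$. The probability that $\eta_au_i(\sigma^a)>t$ for all $a$ is therefore at most $N^{-1-c}$.

Call a tuple in $A_{2n}(\varepsilon)$ *bad* if, for some $i$, at least $n$ of its members have $|u_i|>t$. Apply Lemma 1 and sum over sites, subsets of replicas and signs. The bad tuples have expected weight at most $N^{-c+o(1)}$, hence weight at most $N^{-c/2}$ whp. By Proposition 4, the other tuples of $A_{2n}(\varepsilon)$ have weight at least $\frac12e^{-(\ln N)^{1/3}}$.

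In each of these tuples, for any $i$ and $j$, some member satisfies both $|u_i|\le t$ and $|u_j|\le t$. Thus
$$G(|u_i|\le t,\ |u_j|\le t)\ge e^{-(\ln N)^{1/3}}/4n .$$
Since $4t=(\kappa+4\delta)\Lambda$, the lemma follows. ∎

Given the other spins, $\sigma_i$ has the law of a single spin in the field $u_i$. The Hellinger affinity between the laws of a spin in fields $u$ and $u+D$ is
$$B(u,D)=\frac{\cosh(u+D/2)}{\sqrt{\cosh u\,\cosh(u+D)}} .$$
It satisfies $1-B^2=(\cosh D-1)/[2\cosh u\cosh(u+D)]$. Using $\cosh(u+D)\le e^{|D|}\cosh u$, we get
$$1-B(u,D)\ge\frac{(1-e^{-|D|})^2}{8\cosh^2u}\ge c\,e^{-2|u|}\min(1,D^2).\tag{11}$$
The next lemma shows that errors in different couplings cannot compensate one another.

**Lemma 6.** *Put $\lambda=e^{-(\kappa+5\delta)\Lambda}$. Whp, for all $i$, all $b\in\mathbb R$ and all $d\in\mathbb R^N$ with $d_i=0$ and $|d|\le2\beta$,*
$$\big\langle1-B(u_i,\ d\cdot\sigma+b)\big\rangle\ge\lambda|d|^2 .$$

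*Proof.* Fix a disorder for which Lemma 5 holds and $\|J\|\le3$, so that $K=\beta(J+3I)$ is positive semidefinite. We use the Hubbard–Stratonovich decomposition, as in [18]. Draw $\sigma$ from $G$ and set
$$y=(h_j)_j+K\sigma+K^{1/2}\chi ,$$
where $\chi$ is a standard Gaussian vector. Given $y$, the spins are independent with means $\tanh y_j$. Moreover, $y_j-u_j(\sigma)$ equals $3\beta\sigma_j$ plus a centered Gaussian of variance $3\beta$.

Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $y$, and write $\mathsf E$ for the average over $(\sigma,y,\sigma')$. The variable $W=d\cdot(\sigma-\sigma')$ is conditionally sub-Gaussian, with
$$\mathsf E[W^2\mid y]=2\sum_jd_j^2\operatorname{sech}^2y_j,\qquad\mathsf EW^4\le C|d|^4 .$$

Put $L=(\ln N)^{1/3}$. Let $\Omega$ be the event that $|W|$, $|u_i(\sigma)-y_i|$ and $|u_i(\sigma')-y_i|$ are all at most $L$. Its complement has probability at most $Ce^{-cL^2}$.

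One of $|d\cdot\sigma+b|$ and $|d\cdot\sigma'+b|$ is at least $|W|/2$. On $\Omega$ we have $\min(1,W^2/4)\ge W^2/L^2$. Apply (11) to both copies, and remove the restriction to $\Omega$ by the Cauchy–Schwarz inequality. This gives
$$\langle1-B\rangle\ge c\,e^{-2L}L^{-2}\Big(\mathsf E\big[e^{-2|y_i|}W^2\big]-C|d|^2e^{-cL^2}\Big).$$
By $\operatorname{sech}^2y\ge e^{-2|y|}$ and Jensen's inequality in $\chi$,
$$\mathsf E\big[e^{-2|y_i|}W^2\big]\ge c\sum_jd_j^2\big\langle e^{-2|u_i|-2|u_j|}\big\rangle .$$
Lemma 5 now gives the result, because $L=o(\Lambda)$ and $\Lambda=o(L^2)$. ∎

**Proof of (b).** Discarding samples if necessary, we assume $M\le N^2$. We estimate each row by pseudolikelihood [19], with the loss
$$\mathcal L(w,b)=\frac1M\sum_{a=1}^M\Big[\ln2\cosh(b+w\cdot\sigma^a)-\sigma_i^a(b+w\cdot\sigma^a)\Big],\qquad w_i=0 .$$
We minimize it over $w_j=\pm\beta/\sqrt N$, $j\ne i$, and over $b$ in a grid of spacing $1/M$ in $[-N,N]$.

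Fix a disorder for which Lemma 6 holds and all $|h_i|\le N$. Let $w^*=(\beta J_{ij})_j$, and let $b^*$ be a grid point nearest to $h_i$. The loss is 2-Lipschitz in $b$, so for all $w$
$$|\mathcal L(w,b^*)-\mathcal L(w,h_i)|\le1/M.\tag{12}$$

Suppose $w$ has $k\ge1$ wrong signs, so that $|w-w^*|^2=4\beta^2k/N$. If $\mathcal L(w,b)\le\mathcal L(w^*,b^*)$, the ratio of the pseudolikelihoods of $(w,b)$ and $(w^*,h_i)$ is at least $e^{-1}$. The square root of this ratio has expectation $\langle B\rangle^M$. By Markov's inequality and Lemma 6, the event has probability at most $2\exp(-4\beta^2k\lambda M/N)$.

Summing over rows, grid points and sign patterns, the probability of any error is at most
$$CN^4\sum_{k\ge1}N^k\exp(-4\beta^2k\lambda M/N).\tag{13}$$
With $\delta=\varepsilon/6$ we have $\lambda M/N\ge e^{\delta\Lambda}\gg\ln N$, so (13) tends to zero. ∎

**Proof of (c).** We again assume $M\le N^2$. For each row and each grid point $b$, start from any vector $w^0$ with entries $\pm\beta/\sqrt N$, $j\neq i$. For $k=N,N/2,N/4,\dots$, as long as $k\ge1$, perform two steps.

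1. Minimize the convex function $\mathcal L(\cdot,b)$, to accuracy $1/M$, subject to $w_i=0$, $|w_j|\le\beta/\sqrt N$ and $\|w-w^0\|_1\le2\beta k/\sqrt N$.
2. Round the entries $j\ne i$ of the result to $\pm\beta/\sqrt N$, and use it as the new $w^0$.

Among the final pairs $(w^0,b)$, output one of least loss. The procedure takes polynomial time. By (13), it suffices to show that the run with $b=b^*$ ends at $w^*$.

Put $\Delta(d)=\mathcal L(w^*+d,h_i)-\mathcal L(w^*,h_i)$. The loss of one sample is 2-Lipschitz in $d\cdot\sigma^a$, and $|\sigma_j^a|=1$. Symmetrization, the contraction principle [20] and the bounded differences inequality give, for each $\rho$,
$$\sup_{\|d\|_1\le\rho}|\Delta(d)-\langle\Delta(d)\rangle|\le C\rho\sqrt{\ln N/M}\tag{14}$$
with probability at least $1-N^{-2}$. So whp (14) holds for all rows and all the radii $\rho=4\beta k/\sqrt N$ at once.

The mean $\langle\Delta(d)\rangle$ is an averaged Kullback–Leibler divergence. It is therefore at least $2\langle1-B\rangle$, and by Lemma 6 at least $2\lambda|d|^2$ when $|d|\le2\beta$.

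Suppose that $w^0$ has at most $k$ wrong signs. Then $w^*$ is feasible in step 1, and the error $d$ of that step satisfies $\|d\|_1\le4\beta k/\sqrt N$ and $|d|\le2\beta$. By (12), $\Delta(d)\le3/M$. Hence (14) gives
$$\lambda|d|^2\le Ck\sqrt{\frac{\ln N}{NM}} .$$
Each wrong sign after rounding contributes at least $\beta^2/N$ to $|d|^2$. Their number is thus at most $Ck\lambda^{-1}\sqrt{N\ln N/M}$. With $\delta=\varepsilon/11$ we have $\lambda^2M/N\ge e^{\delta\Lambda}$, so this number is at most $k/2$ for large $N$. By induction, the last round leaves no errors. ∎

## 6. Conclusions

Exact reconstruction of a binary SK model has a threshold at $N\exp[(\kappa+o(1))\sqrt{\ln N}]$ measurements, and $\kappa$ is an explicit function of the minimal Parisi overlap and of the spread of the fields. Below the threshold no method succeeds, because the couplings among the most frozen spins leave too weak a trace in the data.

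In zero field the exponent vanishes on both sides of the transition, and a polynomial-time algorithm attains it. The breakdown of susceptibility propagation near $T=1$ reported in [3] thus has no counterpart in this exponent. An arbitrarily weak fixed field, on the other hand, makes the exponent positive at every temperature.

Three points remain open. In a uniform or zero field with broken replica symmetry, we have proved the upper bound only outside a set of sizes of density zero. In a nonzero field, our efficient algorithm is guaranteed at $2\kappa$, while the estimator that reaches $\kappa$ uses exhaustive search. Finally, we have not determined the $o(\sqrt{\ln N})$ correction, which in zero field may distinguish the paramagnet from the glass.
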